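\documentclass[prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ad}{a^\dagger}
\newcommand{\idop}{\boldsymbol{1}}
\newcommand{\expectation}[2]{\langle #2, #1 #2 \rangle}

\begin{document}
\title{A Short Proof of the Quantum Energy Inequality\\
for the Massive Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantum Energy Inequality (QEI) of Bostelmann, Cadamuro and Fewster for
the massive Ising model is obtained by applying Fourier inversion to a single
odd function of one variable. The derivative of this function at zero gives
the averaged energy density, and its Fourier transform is a squared norm minus
its vacuum value. The proof is complete for all Hadamard states of the
associated Majorana field. It also yields an exact remainder, from which it is
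shown that the bound is not sharp for any nonzero sampling function.
\end{abstract}
\maketitle

\section{Introduction}

The energy density of a quantum field takes negative expectation values, even
though the total energy does not~\cite{EGJ}. Quantum Energy Inequalities
(QEIs), which go back to Ford~\cite{Ford78}, limit this effect by bounding
time averages of the energy density from below; see~\cite{Lectures} for a
review. They are well understood for free fields and for two-dimensional
conformal theories~\cite{FewsterHollands}. The first example with a nontrivial
$S$-matrix was the massive Ising model, treated by Bostelmann, Cadamuro and
Fewster~\cite{BCF}. Their result was later extended to models with constant
scattering function~\cite{BCM}.

The energy density of the Ising model is that of a free Majorana field, so the
problem is one about fermions. For the scalar field, the classical energy
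density is a sum of squares, and this leads to a short
argument~\cite{FewsterEveson,Fewster00}. For fermions it is indefinite, and the
known derivations are more involved. Fewster and Verch~\cite{FewsterVerch}
proved that Dirac and Majorana QEIs exist in curved spacetimes. Fewster and
Mistry~\cite{FewsterMistry} used a convolution identity from that work to find
an explicit bound in Minkowski space, and Dawson~\cite{Dawson} carried their
method over to two dimensions. A rigorous version in four dimensions, based on
microlocal analysis and a pair of two-point distributions, is due to Dawson and
Fewster~\cite{DawsonFewster}; see also~\cite{Smith}.

The derivation in~\cite{BCF} follows~\cite{FewsterMistry,Dawson}. It chooses a
family of auxiliary operators, indexed by a frequency, and bounds their
products in two different ways according to the sign of that frequency. The
convolution identity is then used to match the frequency integral with the
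creation and annihilation terms of the energy density. The matching computation
is not displayed, and its validity for Hadamard states is stated as an
expectation.

We will prove the same inequality without the convolution identity, the
matching computation, the separate estimate for negative frequencies, or
microlocal analysis. Integrating the normal ordered two-point function over the
mean time leaves an \emph{odd} function of the time difference, and the QEI
follows from the inversion formula for its derivative at zero. After recalling
the model (Sec.~\ref{sec:model}) and specifying the states
(Sec.~\ref{sec:states}), we give this argument in full in
Eqs.~\eqref{eq:k}--\eqref{eq:integral} of Sec.~\ref{sec:qei}.

Two of its ingredients are borrowed. The positive quantities are squared norms
of fields smeared with $g(t)e^{i\nu t}$, as in
\cite{FewsterEveson,Fewster00,FewsterMistry,DawsonFewster}. The use of a
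symmetry to discard negative frequencies comes from Fewster's scalar
argument~\cite{Fewster00}, and the antisymmetry that serves this purpose here
is the Majorana form of Eq.~(56) in~\cite{DawsonFewster}. Our contribution is
the reduction to one variable, which makes the fermionic proof as short as the
scalar one.

\section{The Ising model}\label{sec:model}

The Ising model of mass $\mu>0$ in 1+1 dimensions is realized on the
antisymmetric Fock space $\Hil$ over $L^2(\rbb,d\theta)$, with vacuum $\Omega$
and one-particle energy $E(\theta)=\mu\cosh\theta$. The creators
$\ad(\varphi)=\int d\theta\,\varphi(\theta)\ad(\theta)$ and their adjoints
$a(\varphi)$ obey the canonical anticommutation relations, and have norm
$\|\varphi\|$. The interaction lies in the choice of local
observables~\cite{Lechner}, but the only observable we need is the energy
density. As in~\cite{BCF}, it is given by
\begin{equation}\label{eq:T}
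 T^{00}=\frac{i}{4}\sum_{j=1}^2
 {:}\psi_j\,\partial_t\psi_j-(\partial_t\psi_j)\,\psi_j{:}\,,
\end{equation}
where the components of the Majorana field are
\begin{align*}
 \psi_j(t,x)&=\int d\theta\,u_j(\theta)\,e^{iE(\theta)t}\,\ad(\theta)
   +\text{h.c.},\\
 u_{1,2}(\theta)&=\sqrt{\frac{\mu}{4\pi}}\;
   e^{i\pi(-2\pm1)/4}\,e^{\pm\theta/2}\,e^{-i\mu x\sinh\theta}.
\end{align*}
The position $x$ is arbitrary and will be kept fixed. The phases of the $u_j$
play no role; what matters is that $|u_1|^2+|u_2|^2=E/2\pi$.

For complex-valued $f\in C_0^\infty(\rbb)$, write
$\tilde f(\omega)=\int dt\,f(t)e^{i\omega t}$. The field smeared in time is
\begin{equation}\label{eq:smeared}
 \psi_j(f)=\ad\big(u_j\,\tilde f(E)\big)
   +a\big(u_j\,\overline{\tilde f(-E)}\big).
\end{equation}
This operator is bounded, because $\tilde f$ decays rapidly. It satisfies
$\psi_j(f)^*=\psi_j(\bar f)$ and
\begin{equation}\label{eq:vacuum}
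 \sum_j\|\psi_j(f)\Omega\|^2
 =\frac{1}{2\pi}\int d\theta\,E\,|\tilde f(E)|^2 .
\end{equation}
The anticommutator of $\psi_j(f)$ and $\psi_j(h)$ is a multiple of $\idop$.
Hence the normal ordered product
\begin{equation*}
 {:}\psi_j(f)\psi_j(h){:}
 =\psi_j(f)\psi_j(h)-\expectation{\psi_j(f)\psi_j(h)}{\Omega}\idop
\end{equation*}
changes sign when $f$ and $h$ are exchanged.

\section{Regular states}\label{sec:states}

We call a unit vector $\Phi\in\Hil$ \emph{regular} if there is a smooth
function $w$ on $\rbb^2$ such that
\begin{equation}\label{eq:w}
 \sum_j\expectation{{:}\psi_j(f)\psi_j(h){:}\,}{\Phi}
 =\int dt\,ds\,f(t)h(s)\,w(t,s)
\end{equation}
for all $f,h\in C_0^\infty(\rbb)$. By the sign change just noted,
$w(t,s)=-w(s,t)$. The expectation value of \eqref{eq:T} is given by point
splitting,
\begin{equation}\label{eq:rho}
 \expectation{T^{00}(t,x)}{\Phi}
 =\frac{i}{4}(\partial_s-\partial_t)\,w(t,s)\Big|_{s=t}.
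\end{equation}

Every Hadamard state $\Phi$ of the Majorana field is regular. Indeed, the
Hadamard condition says that its two-point function differs from that of
$\Omega$ by a smooth function of the two spacetime points, and $w$ is the trace
of this difference, restricted to the line at position $x$. To check
\eqref{eq:w}, smear also in space with an approximate delta function. This
multiplies $u_j$ by uniformly bounded factors that tend to $1$ pointwise, so
the smeared fields converge in norm to \eqref{eq:smeared}.

The unit vectors in the dense domain $\dcal$, consisting of vectors with
bounded particle number and bounded, compactly supported wave functions, are
also regular. If $A_j(t)$ denotes the annihilation part of $\psi_j(t,x)$, then
$A_j(t)\Phi$ and $A_j(t)A_j(s)\Phi$ are smooth vector-valued functions for
$\Phi\in\dcal$, and $w$ is a finite sum of scalar products of these vectors
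with each other and with $\Phi$. On $\dcal$, Eq.~\eqref{eq:rho} is just the
expectation value of the Wick product \eqref{eq:T} as a quadratic form.

\section{The Quantum Energy Inequality}\label{sec:qei}

We now prove the inequality of~\cite{BCF}: for every real-valued
$g\in C_0^\infty(\rbb)$, every $x\in\rbb$ and every regular $\Phi$,
\begin{multline}\label{eq:QEI}
 \int dt\,g(t)^2\expectation{T^{00}(t,x)}{\Phi}\\
 \ge-\frac{1}{4\pi^2}\int_\mu^\infty d\omega\,\omega^2
 |\tilde g(\omega)|^2\,Q_-\Big(\frac{\omega}{\mu}\Big),
\end{multline}
where
\begin{equation*}
 Q_\pm(u)=\sqrt{1-u^{-2}}\pm u^{-2}\log\big(u+\sqrt{u^2-1}\big).
\end{equation*}
The bound is finite, since $Q_-$ is bounded and $\tilde g$ decays rapidly.

Consider the function
\begin{equation}\label{eq:k}
 k(\tau)=\int dt\;g(t-\tfrac{\tau}{2})\,g(t+\tfrac{\tau}{2})\,
 w(t-\tfrac{\tau}{2},t+\tfrac{\tau}{2}).
\end{equation}
It is smooth and compactly supported, and it is odd because $w$ is
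antisymmetric. The product of the two factors $g$ is even in $\tau$, so only
the derivative of $w$ contributes to $k'(0)$. By \eqref{eq:rho}, the left-hand
side of \eqref{eq:QEI} therefore equals $\frac{i}{2}k'(0)$. Since $\tilde k$ is
odd as well, Fourier inversion gives
\begin{equation}\label{eq:inversion}
 \text{LHS of \eqref{eq:QEI}}=\frac{i}{2}k'(0)
 =\frac{1}{2\pi}\int_0^\infty d\nu\,\nu\,\tilde k(\nu).
\end{equation}

Next, put $g_\nu(t)=g(t)e^{i\nu t}$. In the variables $t\mp\tau/2$, the
integral defining $\tilde k(\nu)$ is the right-hand side of \eqref{eq:w} with
$f=\overline{g_\nu}$ and $h=g_\nu$. Thus, using \eqref{eq:vacuum},
\begin{align}
 \tilde k(\nu)&=\sum_j\Big(\|\psi_j(g_\nu)\Phi\|^2
     -\|\psi_j(g_\nu)\Omega\|^2\Big)\notag\\
 &\ge-\frac{1}{2\pi}\int d\theta\,E\,|\tilde g(\nu+E)|^2 .
 \label{eq:positivity}
\end{align}

Finally, insert \eqref{eq:positivity} into \eqref{eq:inversion} and substitute
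$\omega=\nu+E$ for $\nu$. With $\omega=\mu\cosh\alpha$ and $\alpha\ge0$, the
condition $\nu\ge0$ becomes $|\theta|\le\alpha$. The coefficient of
$-|\tilde g(\omega)|^2/4\pi^2$ is then
\begin{align}
 \int_{-\alpha}^{\alpha}d\theta\,E\,(\omega-E)
 &=\mu^2(\sinh\alpha\cosh\alpha-\alpha)\notag\\
 &=\omega^2\,Q_-(\omega/\mu).\label{eq:integral}
\end{align}
This completes the proof of \eqref{eq:QEI}.

The remaining comments are not needed for this result. First, only one term was
dropped, so the difference between the two sides of \eqref{eq:QEI} is exactly
\begin{equation}\label{eq:remainder}
 R_g(\Phi)=\frac{1}{2\pi}\sum_j\int_0^\infty d\nu\,\nu\,
 \|\psi_j(g_\nu)\Phi\|^2 .
\end{equation}
It was expected in~\cite{BCF}, on the basis of the massless limit, that the
bound is not sharp for $\mu>0$. We can confirm this for every $g\neq0$. The
operator $\psi_1(g)$ is self-adjoint and its square is a multiple of $\idop$,
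so $b=\|\psi_1(g)\Phi\|$ is the same for all unit vectors $\Phi$. Taking
$\Phi=\Omega$ shows that $b>0$, because the nonzero entire function $\tilde g$
cannot vanish on all of $[\mu,\infty)$. By \eqref{eq:smeared} and dominated
convergence, there is a $\delta>0$ such that
$\|\psi_1(g_\nu)-\psi_1(g)\|\le b/2$ for $0\le\nu\le\delta$. Hence
$R_g(\Phi)\ge b^2\delta^2/16\pi$, uniformly in $\Phi$.

Second, smoothness of $w$ was assumed only for convenience. It suffices that
$w$ be continuously differentiable, as is needed to write down \eqref{eq:rho}.
In that case $k'$ is continuous with compact support, so \eqref{eq:inversion}
holds with a factor $e^{-\epsilon\nu^2}$ in the integrand and a limit
$\epsilon\to0^+$ in front. The limit may be taken in the two norm terms of
\eqref{eq:positivity} separately, by monotone convergence, and we again obtain
\eqref{eq:QEI} and \eqref{eq:remainder}. By continuity, \eqref{eq:QEI} also
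extends from $\dcal$ to the domain of the operator closure of the averaged
energy density.

Third, the bound for the free scalar field
$\phi$~\cite{FewsterEveson,Fewster00}, which is quoted in~\cite{BCF} alongside
\eqref{eq:QEI}, is the even counterpart of the same calculation. Replace the
$\psi_j$ by $\partial_t\phi$, $\partial_x\phi$ and $\mu\phi$, for which
$\sum_j|u_j|^2=E^2/2\pi$, and let $\Phi$ be regular and in the domain of the
smeared fields. Now $w$ is symmetric and the energy density is
$\frac12w(t,t)$, so $k$ is even and the average is
$\frac12k(0)=\frac{1}{2\pi}\int_0^\infty d\nu\,\tilde k(\nu)$. The integral
\eqref{eq:integral} becomes
$\int_{-\alpha}^\alpha d\theta\,E^2=\omega^2Q_+(\omega/\mu)$, which gives
\eqref{eq:QEI} with $Q_+$ in place of $Q_-$. This is essentially the argument
of~\cite{Fewster00}.

\section{Conclusion}

The QEI of the massive Ising model follows from three facts about the function
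\eqref{eq:k}: it is odd, its derivative at zero gives the averaged energy
density, and its Fourier transform is bounded below by a vacuum quantity. The
state enters only through the positivity of
$\psi_j(g_\nu)^*\psi_j(g_\nu)$. The proof therefore applies unchanged to any
state on the algebra generated by the $\psi_j(f)$ for which $w$ is smooth,
including mixed states and states outside Fock space.

The argument does rely on the energy density being quadratic in fields whose
anticommutators are multiples of $\idop$. It gives no information about models
with rapidity-dependent scattering, such as the sinh-Gordon model. It also does
not determine the optimal bound for the Ising model, which by
\eqref{eq:remainder} amounts to finding the infimum of $R_g$.

\end{document}
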